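# Completeness Theorems for Kleene Algebra with Tests, Top, Converse and Intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pous and Wagemaker axiomatised the equations of binary relations for Kleene algebra with tests and top. We treat the extensions with converse, graph loop and intersection, up to the whole positive calculus of relations with transitive closure. With loop, and optionally top and converse, finitely many equations are complete relative to any axiomatisation of regular expressions. With intersection, no finite set of quasi-equations is complete, even without top and converse. Nevertheless, the whole calculus has a finite axiomatisation using two auxiliary constants: the axioms of Kleene algebras, distributive allegories and pairing suffice.

## 1. Introduction

The equations between regular expressions that hold for binary relations have no finite equational basis, but Kozen [Koz94] derived them from finitely many quasi-equations. This result was extended to tests by Kozen and Smith [KS96], and to converse by Ésik and Bernátsky [EB95]. Pous and Wagemaker [PW24] added a constant $\top$ for the full relation, and proved

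$$\mathsf{REL}\models e=f\iff \mathsf{KAT}+\{x\le\top,\ x\le x\top x\}\vdash e=f .$$

Adding converse and intersection to their signature gives the positive calculus of relations with transitive closure and tests. Its equational theory is ExpSpace-complete [Nak25]. If intersection is restricted to the *loop* operation $\ell(x)=x\cap1$, it is PSpace-complete [Nak26]. This fragment still expresses domain and range, as $\ell(x\top)$ and $\ell(\top x)$.

Less is known about axioms. Doumane and Pous [DP18] handled intersection when identity, top and converse are absent. Finite axiomatisability with intersection and identity is listed as open in [DP18, Nak25], and with loop in [Nak26]. Pous [Pou18] asks for an axiomatisation of the whole calculus. We answer these questions.

- **Loop.** A finite list of equations, added to $\mathsf{KAT}$, is complete for loop, with or without top and converse (Theorem 3.8).
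- **Intersection, with pairing.** Every valid equation of the whole calculus follows from Kozen's axioms and finitely many star-free equations, which mention two auxiliary projections (Theorem 4.6). Without the projections, Kozen's axioms and *all* valid star-free quasi-equations do not suffice (Proposition 4.7).
- **Intersection, without auxiliary symbols.** No finite set of universal sentences is sound and complete (Theorem 5.4).

Together with the earlier results, this gives a classification (Corollary 5.5). For every $S\subseteq\{\top,{}^\circ,\ell,\cap\}$, the relational equations of $\mathsf{KAT}$ extended with $S$ have a finite quasi-equational axiomatisation in their own signature if and only if $\cap\notin S$.

As in [PW24], we use finite monoids and reductions. The new difficulty is that the graphs of expressions contain nested cycles of unbounded length. Our main axiom says that every vertex of a cycle can serve as its base point. Intersection is then reduced to loop, by coding graphs as trees of tuples.

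**Outline.** Section 2 fixes notation. Sections 3 and 4 prove the two completeness theorems. Section 5, which can be read independently except for its last corollary, proves non-finite axiomatisability.

## 2. Preliminaries

Fix a finite nonempty set of *atoms* $\alpha,\beta,\dots$ and a set $S\subseteq\{\top,{}^\circ,\ell,\cap\}$. *Expressions* are built from letters (variables), atoms (constants), $0,1,+,\cdot,{}^*$ and the operations of $S$. We write $e^+$ for $ee^*$ and $e\le f$ for $e+f=f$. Sums over letters range over the finitely many letters in use.

A member of $\mathsf{REL}$ is the algebra of all relations on a set, in which the atoms denote disjoint subidentities with union $1$. *Valid* means true in $\mathsf{REL}$.

Let $\mathsf{KA}$ be any set of valid quasi-equations that proves all identities of regular languages. It makes $+,\cdot,{}^*$ monotone. One choice is *Kozen's axioms* [Koz94]: idempotent semirings with $1+xx^*=x^*=1+x^*x$ and the induction rules $xy\le y\Rightarrow x^*y\le y$ and $yx\le y\Rightarrow yx^*\le y$. Following [PW24], $\mathsf{KAT}$ is $\mathsf{KA}$ with $\sum_\alpha\alpha=1$ and $\alpha\beta=0$ for $\alpha\ne\beta$.

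A *graph* has directed edges labelled by letters, and two *ends*, the input $\iota$ and the output $o$, which may coincide. It interprets each letter as a relation on its vertices. We write $G\models e$ if $e$ then relates $\iota$ to $o$.

Every atom-free expression has a set of graphs. A letter gives an edge, $1$ a single vertex, and $\top$ two isolated ends. Product and intersection are series and parallel composition, converse swaps the ends, and $\ell$ identifies them. Finally $0$, $e+f$ and $e^*=\bigcup_n e^n$ give unions. By induction, $e$ relates two points exactly when some graph of $e$ has a homomorphism into the model sending its ends to these points. Hence expressions are preserved by homomorphisms, and we get the standard characterisation (see [Pou18]):

$$e\le f\text{ is valid}\iff G\models f\text{ for every graph }G\text{ of }e.\tag{G}$$

## 3. Loops

### 3.1. Axioms

Let $\ell\in S\subseteq\{\ell,\top,{}^\circ\}$. We use the abbreviation

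$$\mathrm{rot}_c(x,y,z)=x\,p\,(y\,p)^*z\qquad\text{where } p=\ell(y^*z\,c\,xy^*).$$

The theory $\mathsf{KAT}_S$ consists of $\mathsf{KAT}$ and the equations

$$\ell(x)\le x,\quad \ell(x)\le1,\quad \ell(1)=1,\quad \ell(x+y)=\ell(x)+\ell(y),\tag{L1}$$
$$\ell(\ell(x)y)=\ell(x)\ell(y)=\ell(y\ell(x)),\tag{L2}$$
$$\ell(xy^*z)\le\mathrm{rot}_1(x,y,z).\tag{L3}$$

If $\top\in S$, it also contains

$$x\le\top,\qquad xy^*z\le\mathrm{rot}_\top(x,y,z).\tag{T}$$

If ${}^\circ\in S$, it also contains

$$x^{\circ\circ}=x,\quad (x+y)^\circ=x^\circ+y^\circ,\quad (xy)^\circ=y^\circ x^\circ,\quad x^{*\circ}=x^{\circ*},\tag{C1}$$
$$xy^*z\le\mathrm{rot}_{(xy^*z)^\circ}(x,y,z).\tag{C2}$$

These equations are valid. For those involving $\mathrm{rot}$, note that if $c$ closes an $xy^*z$-path into a cycle, then every vertex of its $y^*$-part satisfies $p$.

We reason in an arbitrary model of $\mathsf{KAT}_S$, under an arbitrary valuation. Taking $y=0$ in (T) and (C2) gives

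$$x\le\ell(xc)\,x,\qquad x\le x\,\ell(cx)\qquad(c=\top\text{ or }c=x^\circ,\text{ when available}).\tag{D}$$

A *guard* is an element $p$ with $\ell(p)=p$.

**Lemma 3.1.** The atoms and all $\ell(x)$ are guards. Guards are closed under the regular operations, and their product is commutative and idempotent. A guard $p$ satisfies $p\le x\iff p\le\ell(x)$, and $p^\circ=p$.

*Proof.* By (L1) and (L2), every $\ell(x)$ is a guard, guards are closed under sums and products, and they commute. Moreover $p^*=1$. Axiom (L3) with $x=p$, $y=0$, $z=1$ gives $p\le pp$. For atoms, $\alpha=\alpha\sum_\beta\ell(\beta)=\alpha\ell(\alpha)\le\ell(\alpha)$. The equivalence follows from (L1). Finally, (D) gives $p\le pp^\circ p\le p^\circ$, and taking converses gives equality. ∎

Suppose that converse is present but top is not. The subalgebra generated by the letters has greatest element $(\sum_a(a+a^\circ))^*$, which satisfies (T) by (C2). So this case follows from the one with top, and we assume from now on that ${}^\circ\in S$ implies $\top\in S$.

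The next lemma removes atoms. It also holds, with the same proof, for the full signature.

**Lemma 3.2.** Let $e\le f$ be valid. There is a valid atom-free inequation $e_1\le f_1$, with fresh letters $a_\alpha$, whose sides become provably equal to $e$ and $f$ under $a_\alpha:=\alpha$.

*Proof.* Let $\gamma=\sum_\alpha\ell(a_\alpha)$. Let $U$ be $\top$ if available, and $(\sum_a a)^*$ otherwise. Put

$$e_1=\gamma\cdot e[\alpha:=\ell(a_\alpha),\ a:=\gamma a\gamma,\ \top:=\gamma\top\gamma],\qquad f_1=f[\alpha:=a_\alpha]+\sum_{\alpha\ne\beta}Ua_\alpha a_\beta U .$$

In a graph of $e_1$, all $a_\alpha$-edges are self-loops, and each vertex has at least one. If some vertex has two with different labels, the second summand of $f_1$ holds. Otherwise the graph defines a member of $\mathsf{REL}$ in which $e$, hence $f$, relates the ends. Conclude by (G). ∎

### 3.2. Types

A *step* is a letter $a$ or, if converse is present, its converse $a^\circ$. A *plain* expression is built from steps using the regular operations and $\ell$. Its *depth* is the nesting depth of $\ell$.

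A *word* is, recursively, a finite sequence of steps and of items $\ell(w)$ with $w$ a word. A plain expression has a set of words $[e]$, with $[\ell(e)]=\{\ell(w)\mid w\in[e]\}$. Its graphs are the graphs $G(w)$ of these words. We write $e\equiv e'$ if $[e]=[e']$ and $e=e'$ is provable.

Fix a finite automaton $\mathcal N$ over steps, with transition relations $\Delta_x$. Without converse, put $\Delta_{a^\circ}=\emptyset$. Let $L_{ij}$ be a regular expression for its paths from state $i$ to state $j$. For a relation $R$ on states, write $x\lhd R$ if $x\le L_{ij}$ for all $(i,j)\in R$, and set

$$\theta(R)=\prod_{(i,j)\in R}\ell(L_{ij}).$$

If $x\lhd R$ and $y\lhd R'$, then $xy\lhd RR'$. By Lemma 3.1, $\theta(R)$ is the greatest guard $p$ with $p\lhd R$. Hence $\theta(R\cup R')=\theta(R)\theta(R')$ and $\theta(R^*)=\theta(R)$.

The automaton runs on graphs, reading $a$ along an $a$-edge and $a^\circ$ against it. The *type* $s$ of a word $w$ records whether the ends of $G(w)$ coincide, together with four relations $s_{\iota\iota},s_{\iota o},s_{o\iota},s_{oo}$. These contain the pairs of states joined by a run between the indicated ends. Cutting runs at the glued vertices shows that the types of $vw$ and $\ell(w)$ depend only on those of $v$ and $w$. In particular, types form a finite monoid.

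A plain expression is *uniform* if it has at least one word and all its words have the same type $s$. It is *faithful* if moreover:

- (F0) it is a guard whenever the ends coincide;
- (F1) $e=\theta(s_{\iota\iota})\,e\,\theta(s_{oo})$;
- (F2) $e\lhd s_{\iota o}$ and, if converse is present, $e^\circ\lhd s_{o\iota}$.

**Lemma 3.3.** Steps and $1$ are faithful. If $e,e'$ are faithful of types $s,s'$, then so are $\ell(e)$ and $ee'$, as well as $e+e'$ if $s=s'$, and $e^+$ if $ss=s$.

*Proof.* Condition (F0) follows from Lemma 3.1, and the cases of $1$ and sums are immediate. Note that without converse, $s_{o\iota}$ is empty unless the ends coincide, in which case all four relations are equal. In (F1) and (F2) we check one half, the other being symmetric.

*Steps.* For a step $x$, we have $s_{\iota\iota}=(\Delta_x\Delta_{x^\circ})^*$ and $s_{\iota o}=s_{\iota\iota}\Delta_x$. Without converse, (F1) is trivial. With converse, it follows from (D), since $\ell(xx^\circ)\le\theta(s_{\iota\iota})$. Then (F2) follows from (F1).

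*Loops.* All four relations of $\ell(e)$ equal $R^*$, where $R$ is the union of the four relations of $s$. We have $\ell(e)\lhd s_{\iota\iota}\cup s_{oo}$ by (F1) and (L2). We have $\ell(e)\lhd s_{\iota o}\cup s_{o\iota}$ by (F2), using $\ell(e)=\ell(e)^\circ$ if converse is present. Thus $\ell(e)\le\theta(R^*)$, which gives both conditions.

*Products.* Let $R=(s_{oo}\cup s'_{\iota\iota})^*$. Then $ee'=e\,\theta(R)\,e'$ by (F1), and

$$(ss')_{\iota o}=s_{\iota o}Rs'_{\iota o},\qquad (ss')_{\iota\iota}=s_{\iota\iota}\cup s_{\iota o}Rs_{o\iota}.$$

The first formula gives (F2). For (F1), it remains to show $x\le\theta(s_{\iota o}Rs_{o\iota})\,x$ for $x=e\theta(R)$. With converse, use (D) and $xx^\circ\lhd s_{\iota o}Rs_{o\iota}$. Without converse, this relation is empty unless the ends coincide. In that case it is contained in $R$, and the guard $e$ commutes with $\theta(R)$.

*Iteration.* Condition (F1) follows from $e^+=ee^*=e^*e$. Let $R=(s_{oo}\cup s_{\iota\iota})^*$ and $C=Rs_{\iota o}$. From $ss=s$ we get $s_{\iota o}=s_{\iota o}C$ and $CC=C$. A pair $(i,j)\in s_{\iota o}$ therefore lies in $s_{\iota o}C^n$ for all $n$. For large $n$ some intermediate state $r$ repeats, so $(i,r)\in s_{\iota o}$ and $(r,r),(r,j)\in C$. Put $y=\theta(R)e$, so that $y\lhd C$. By (F1) and regular identities,

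$$e^+\le e+ey^*y\le L_{ij}+L_{ir}L_{rr}^*L_{rj}\le L_{ij}.\qquad∎$$

We use Simon's factorisation forest theorem [Sim90]. Given a morphism $\eta$ from $\Gamma^*$ to a finite monoid, it provides a bound $h$ such that each nonempty word has a factorisation tree of height at most $h$. The leaves are letters, and the children of a node with more than two children all have the same idempotent image.

For finite $\Gamma$, induction on the height shows that each nonempty $\eta^{-1}(m)$ is denoted by an expression built from $1$ and letters using products, sums of expressions with the same image, and iterations $e^+$ of expressions with idempotent image.

**Proposition 3.4.** Every plain expression is $\equiv$ to a finite sum of faithful expressions of no greater depth. In particular, uniform expressions are faithful.

*Proof.* Use induction on depth. View $e$ as a regular expression over steps and its outermost loops. By the induction hypothesis, (L1) and Lemma 3.3, we may assume that these form a finite set $\Gamma$ of faithful expressions. Let $\eta$ be the product of the type morphism on $\Gamma^*$ with a morphism recognising the language of $e$ over $\Gamma$. This language is a finite union of sets $\eta^{-1}(m)$. Their expressions are faithful by Lemma 3.3, and $\mathsf{KA}$ proves that $e$ is their sum. ∎

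If $\top\in S$, reserve a letter $b$ with value $\top$, and let $\bar G(w)$ be $G(w)$ with an extra $b$-edge from output to input. Otherwise, let $\bar G(w)=G(w)$.

**Lemma 3.5.** Let $e,f$ be plain, with $f$ loop-free. If $\bar G(w)\models f$ for all $w\in[e]$, then $e\le f$.

*Proof.* Let $\mathcal N$ recognise $f$. By Proposition 3.4 we may assume that $e$ is faithful. Without top, (F2) concludes.

With top, pick $w\in[e]$ and an accepting run in $\bar G(w)$, starting in a state $i_0$. Cut it into traversals of the extra edge and runs of $G(w)$ between ends. Without converse, the latter all go from input to output. We show that at a cut in state $i$,

$$e\le\ell(L_{i_0i})\,e\ \text{ at the input},\qquad e\le L_{i_0i}\ \text{ at the output}.$$

This holds initially. Consider a piece from state $i$ to state $j$.

- If it returns to the same end, use (F1).
- If it goes from input to output, then $e\le L_{ij}$, by (F2) or because $\top\le L_{ij}$. Thus $e\le L_{i_0i}L_{ij}$.
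- If it goes from output to input, then $c\le L_{ij}$ for $c=\top$ or $c=e^\circ$. By (D), $e\le\ell(ec)e\le\ell(L_{i_0i}L_{ij})e$.

At the end of the run we obtain $e\le f$. ∎

### 3.3. Eliminating loops from the right-hand side

Consider a finite automaton whose transitions are labelled by expressions, and let $e$ be its expression. Let $X_k$ describe the paths from initial states to $k$, and $Y_k$ the paths from $k$ to final states. Given $z$, put $p_k=\ell(Y_kzX_k)$. Let $e^\sharp$ describe the accepting paths with $p_k$ inserted at each visit to each state $k$.

**Lemma 3.6.** We have $\ell(ez)\le\ell(e^\sharp z)$. If $z$ has value $\top$, then $e\le e^\sharp$.

*Proof.* Insert the guards for one state $k$ at a time. Cutting paths at their visits to $k$, regular identities put the expressions before and after this insertion in the forms

$$u+xy^*x'\qquad\text{and}\qquad u+x\,p_k(y\,p_k)^*x'.$$

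Here $u$ describes the paths avoiding $k$, and $y$ the paths between consecutive visits. The guards already inserted are below $1$, so $xy^*\le X_k$ and $y^*x'\le Y_k$. Apply (L3) to $x,y,x'z$ for the first claim, and (T) to $x,y,x'$ for the second. ∎

Let $c$ be plain and loop-free, and let $\mathcal N$ recognise it. A vertex of a graph is *good* if it satisfies $\ell(c)$. Let $t$ be a fresh letter, to which we give the value of $\ell(c)$. A *marking* of a word inserts items $\ell(t)$ at any depth. It thus adds $t$-labelled self-loops to the graph.

**Lemma 3.7.** Let $e$ be plain and $z$ uniform, both without $t$. There is a plain $e'$ such that:

1. each word of $e'$ is a marking of some $w\in[e]$ that, for every $v\in[z]$, marks all vertices of $G(w)$ that are good in $G(\ell(wv))$;
2. $\ell(ez)\le\ell(e'z)$, and $e\le e'$ if $z$ has value $\top$.

*Proof.* Use induction on the depth of $e$, for all $z$. By Proposition 3.4, $e$ is $\equiv$ to the expression of an automaton labelled by steps and uniform loops $\ell(e_0)$, with $e_0$ of smaller depth. Refine its states by recording the type of the prefix read and guessing the type of the remaining suffix. Delete useless states. Now all $X_k$, $Y_k$ and $p_k$ are uniform.

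Suppose that an accepting path spelling $w=w_1w_2$ is in state $k$ after $w_1$. The graph $G(\ell(w_2vw_1))$ of $p_k$ is $G(\ell(wv))$ with its ends moved to the vertex after $w_1$. Thus the type of $p_k$ determines whether this vertex is good. Put $\mu_k=\ell(t)$ if it is, and $\mu_k=1$ otherwise. In the first case $p_k\le c$ by (F2), so $p_k\le\mu_k$ in both cases.

Consider a transition labelled $x$ that enters $k$. If $x$ is a step, put $x'=x$. If $x=\ell(e_0)$, apply the induction hypothesis to $e_0$ and $p_k$, and put $x'=\ell(e_0')$. Then

$$xp_k=\ell(e_0p_k)\le\ell(e_0'p_k)=x'p_k\le x'\mu_k .$$

Obtain $e'$ by replacing each label $x$ with its $x'$, and inserting $\mu_k$ at every visit to $k$. Then $e^\sharp\le e'$, and Lemma 3.6 gives (2).

For (1), the good vertices between the outermost items of $w$ are marked by the $\mu_k$. Consider a good vertex inside an item $\ell(w_0)$, and write $w=w_1w_2$ with $w_1$ ending in this item. The graph $G(\ell(w_0\,\ell(w_2vw_1)))$ consists of $G(\ell(wv))$ and a second copy of that item, attached at the same vertex. The vertex is therefore good in this copy too, and the induction hypothesis marks it. ∎

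**Theorem 3.8.** Let $\ell\in S\subseteq\{\ell,\top,{}^\circ\}$. For all expressions $e,f$,

$$\mathsf{REL}\models e=f\iff\mathsf{KAT}_S\vdash e=f .$$

*Proof.* Soundness was noted above. Let $e\le f$ be valid. Remove atoms by Lemma 3.2, and push converses to the letters. Replace $\top$ by $b$ in $e$, and by the star $U$ of the sum of all steps in $f$. This does not change values in the model. When top is present, $U$ denotes the full relation on each $\bar G(w)$. So $e$ and $f$ are now plain, and $\bar G(w)\models f$ for all $w\in[e]$.

We show that this condition implies $e\le f$, by induction on the number of loops in $f$. The base case is Lemma 3.5. Otherwise, obtain $f'$ by replacing an innermost loop $\ell(c)$ with a fresh letter $t$ of the same value. It suffices to find a plain $e'\ge e$ each of whose graphs is some $G(w)$, $w\in[e]$, with $t$-loops added at least at the good vertices of $\bar G(w)$. Indeed, $e'$ and $f'$ then satisfy the condition by monotonicity, so $e\le e'\le f'=f$.

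With top, Lemma 3.7 for $z=b$ provides $e'$.

Without top, write the matrix of an automaton for $e$ as $K+N$, where $K$ contains the loops and $N$ the letters. Then $e\equiv uK^*(NK^*)^*v$ for $0/1$ vectors $u,v$. Each entry $\kappa$ of $K^*$ is a guard, so Lemma 3.7 for $z=1$ gives $\kappa=\ell(\kappa)\le\ell(\kappa')$. Replace each $\kappa$ by $\ell(\kappa')$. No closed directed walk uses an edge coming from $N$, so all good vertices are marked. ∎

## 4. Intersection

### 4.1. Axioms with pairing

We now take the full signature, with $\ell(x)=x\cap1$, and add two constants $\pi,\rho$. The finite theory $\mathsf{KAT}_\pi$ consists of:

- $\mathsf{KAT}$, based on Kozen's axioms;
- the laws of bounded distributive lattices for $+,\cap,0,\top$;
- the first three equations of (C1), and the modular law $xy\cap z\le x(y\cap x^\circ z)$;
- the pairing laws

$$\pi^\circ\pi\le1,\qquad\rho^\circ\rho\le1,\qquad\pi\pi^\circ\cap\rho\rho^\circ=1,\tag{P1}$$
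$$(x\pi^\circ\cap y\rho^\circ)(\pi z\cap\rho w)=xz\cap yw.\tag{P2}$$

On an infinite set $X$, the two components of a bijection $X\to X\times X$ satisfy these laws.

Put $d(x)=\ell(x\top)$. We use the following standard consequences of the modular law [FS90, §2.1], and their mirror images.

- If $p,q\le1$, then $p^\circ=p$, $pq=p\cap q$ and $p(x\cap y)=px\cap y$.
- $d(x)=\ell(xx^\circ)$, $x=d(x)x$, $d(xy)=d(x\,d(y))$ and $d(x\cap y)=\ell(xy^\circ)$.
- If $\phi^\circ\phi\le1$, then $\phi(x\cap y)=\phi x\cap\phi y$ and $(x\cap y\phi^\circ)\phi=x\phi\cap y$.

Define

$$\langle x\rangle=\ell(\pi x\rho^\circ)=d(\pi x\cap\rho),\qquad x^\uparrow=\pi x\pi^\circ\cap\rho\rho^\circ .$$

Thus $\langle x\rangle$ tests whether a pair belongs to $x$, and $x^\uparrow$ applies $x$ to the first component of a pair.

**Lemma 4.1.** In $\mathsf{KAT}_\pi$:

1. $\pi^\circ\langle x\rangle\rho=x$ and $x^\uparrow\pi=\pi x$;
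2. $(xy)^\uparrow=x^\uparrow y^\uparrow$ and $(x^*)^\uparrow=(x^\uparrow)^*$;
3. $\langle xy\rangle=d(x^\uparrow\langle y\rangle)$;
4. $x^\uparrow\le(\pi^\circ)^\uparrow\,d(\pi\langle x\rangle)\,\rho^\uparrow$.

*Proof.* (1) By (P2), $\top=(\pi^\circ\cap\top\rho^\circ)(\pi\top\cap\rho)\le\pi^\circ\rho$. By (P1), $\rho\top=\top$. Hence $\pi^\circ\langle x\rangle\rho=\pi^\circ(\rho\cap\pi x)=\pi^\circ\rho\cap x=x$, and $x^\uparrow\pi=\rho\rho^\circ\pi\cap\pi x=\pi x$.

(2) The first equation is an instance of (P2). With $1^\uparrow=1$, it shows that $Y=(x^\uparrow)^*$ is below $(x^*)^\uparrow$, hence below $\rho\rho^\circ$. By (1) and induction, $\pi x^*\le Y\pi$. The modular law then gives

$$(x^*)^\uparrow\le Y\pi\pi^\circ\cap\rho\rho^\circ\le Y(\pi\pi^\circ\cap Y^\circ\rho\rho^\circ)\le Y(\pi\pi^\circ\cap\rho\rho^\circ)=Y.$$

(3) By (P2), $\pi xy\cap\rho=x^\uparrow(\pi y\cap\rho)$. Apply $d$.

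(4) Use (1), (2) and $\langle x\rangle^\uparrow\le1\cap\pi\langle x\rangle\pi^\circ=d(\pi\langle x\rangle)$. ∎

**Lemma 4.2.** $\mathsf{KAT}_\pi$ proves all axioms of Section 3.

*Proof.* Axioms (L1) and (L2) follow from the laws listed above. The last equation of (C1) follows by induction.

Let $r=d((xy^*)^\circ)$ and $q=d(y^*z)$. The element $u=xr(yr)^*$ is below $xy^*$, so $uy=uyr\le u$. Also $x\le u$, so $xy^*\le u$ by induction. Symmetrically, $(yr)^*z\le(qyr)^*qz$. Therefore

$$xy^*z\le xP(yP)^*z,\qquad\text{where }P=d(y^*z)\,d((xy^*)^\circ).\tag{R}$$

Since $P\le y^*z(xy^*z)^\circ xy^*$, this proves (C2) and (T).

For (L3), put $X=x\pi^\circ\cap\rho^\circ$, $Y=y^\uparrow$ and $Z=\pi z\cap\rho$. By (P2) and Lemma 4.1,

$$XY^*=xy^*\pi^\circ\cap\rho^\circ,\qquad Y^*Z=\pi y^*z\cap\rho,\qquad XY^*Z=\ell(xy^*z).$$

Apply (R) to $X,Y,Z$. Its guard is $P=\langle y^*z\rangle\langle(xy^*)^\circ\rangle\le\pi y^*z\rho^\circ\rho\,xy^*\pi^\circ$. Hence $P\pi\le\pi y^*zxy^*\cap\pi=\pi p$, where $p=\ell(y^*zxy^*)$. It follows that $YP\pi\le\pi yp$, and $(YP)^*\pi\le\pi(yp)^*$ by induction. Finally,

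$$\ell(xy^*z)\le x\pi^\circ P(YP)^*\pi z\le xp(yp)^*z.\qquad∎$$

By Theorem 3.8, all valid inequations between *loop expressions*, meaning atom-free expressions over $\{\ell,\top,{}^\circ\}$, now hold in every model of $\mathsf{KAT}_\pi$.

### 4.2. Reduction to trees

A *tree* is a graph whose underlying undirected multigraph is connected and acyclic. On trees, intersection can be eliminated by a product construction, as in [GLL09].

**Lemma 4.3.** For loop expressions $s,s'$, there is a loop expression $s\sqcap s'$ such that $s\sqcap s'\le s\cap s'$ is valid, with equality on trees.

*Proof.* Push converses to the letters. Outside loops, replace $\top$ by the star of the sum of all steps. This can only decrease the relations, and leaves them unchanged on trees. Take automata for $s$ and $s'$ over steps and loops, with path expressions $L_{ij}$ and $L'_{i'j'}$.

Form their product, synchronising on steps, and add a transition labelled $\ell(L_{ij})\ell(L'_{i'j'})$ from each $(i,i')$ to each $(j,j')$. Let $s\sqcap s'$ be its expression. Every label from $(i,i')$ to $(j,j')$ is below both $L_{ij}$ and $L'_{i'j'}$, which gives the inequation.

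In a tree, any walk between two vertices is the unique simple path between them, with closed walks inserted at its vertices. Two accepting runs with the same endpoints can therefore be synchronised along that path. ∎

Fix a model of $\mathsf{KAT}_\pi$ and a valuation. For each $x$ that is a step or $1$, introduce a letter $\mathsf t_x$ with value $\langle x\rangle$. Introduce also three *moves*:

| letter | value | links |
|---|---|---|
| $\mathsf{push}$ | $(\pi^\circ)^\uparrow$ | $(1,3),(2,2)$ |
| $\mathsf{pop}$ | $\rho^\uparrow$ | $(4,1),(2,2)$ |
| $\mathsf{fst}$ | $\pi$ | $(3,1),(4,2)$ |

Intuitively, $\mathsf{push}$ takes $(u,w)$ to any $((u,v),w)$, from which $\mathsf{pop}$ leads to $(v,w)$ and $\mathsf{fst}$ to $(u,v)$.

Put $\pi_1=\pi$, $\pi_2=\rho$, $\pi_3=\pi\pi$ and $\pi_4=\pi\rho$. By (P1), $\pi_i^\circ\pi_i\le1\le\pi_i\pi_i^\circ$, and a move with link $(i,j)$ has value below $\pi_i\pi_j^\circ$.

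A tree $T$ over the new letters codes a graph $D(T)$ over the old ones. Its vertices are the *slots* $(n,i)$, with $n\in T$ and $1\le i\le4$, modulo the equivalence generated by:

- $(n,i)\sim(n',j)$, if there is an edge from $n$ to $n'$ labelled by a move with link $(i,j)$;
- $(n,1)\sim(n,2)$, if a $\mathsf t_1$-edge leaves $n$.

A $\mathsf t_a$-edge leaving $n$ gives an $a$-edge from $(n,1)$ to $(n,2)$. A $\mathsf t_{a^\circ}$-edge gives one in the opposite direction.

For an atom-free expression $e$ without $\pi,\rho$, with converses only on letters, define a loop expression $\tilde e$ as follows. Here $x$ is a step or $1$, and $m_e=\mathsf{push}\cdot d(\mathsf{fst}\cdot\tilde e)\cdot\mathsf{pop}$.

$$\tilde x=d(\mathsf t_x),\qquad\tilde0=0,\qquad\tilde\top=1,\qquad\widetilde{e+f}=\tilde e+\tilde f,$$
$$\widetilde{e\cap f}=\tilde e\tilde f,\qquad\widetilde{ef}=d(m_e\tilde f),\qquad\widetilde{e^*}=d(m_e^*\tilde1).$$

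On graphs, $d$ merely resets the output to the input. So all graphs of $\tilde e$ are trees whose ends coincide.

**Lemma 4.4.** In the model, $\langle e\rangle\le\tilde e$. If $\tilde e$ holds at a vertex $n$ of a tree $T$, then $e$ relates $(n,1)$ to $(n,2)$ in $D(T)$.

*Proof.* Both claims follow by induction on $e$, where only products and stars need comment. For the first, the induction hypothesis and Lemma 4.1(4) give $e^\uparrow\le m_e$. Then use items (2) and (3) of that lemma.

For the second, suppose that $m_e$ relates $n$ to $n'$. The links and the induction hypothesis show that $e$ relates $(n,1)$ to $(n',1)$, and that $(n,2)\sim(n',2)$. Use this once for products, and repeatedly for stars. ∎

**Lemma 4.5.** For each atom-free $f$ without $\pi,\rho$, there is a $4\times4$ matrix $\hat f$ of loop expressions such that:

1. $\hat f_{ij}\le\pi_if\pi_j^\circ$ in the model;
2. for every tree $T$, if $f$ relates $(n,i)$ to $(n',j)$ in $D(T)$, then $\hat f_{ij}$ relates $n$ to $n'$ in $T$.

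*Proof.* Matrices over a Kleene algebra form a Kleene algebra [Koz94]. Define their converse by transposing and taking converses entrywise.

Let $K_{ij}$ be the sum of the moves with link $(i,j)$, plus $\tilde1$ when $(i,j)=(1,2)$. Put $E=(K+K^\circ)^*$. Let $M_a$ have $\tilde a$ at $(1,2)$, $\widetilde{a^\circ}$ at $(2,1)$, and $0$ elsewhere. Set

$$\hat1=E,\quad\hat a=EM_aE,\quad\hat\top_{ij}=\top,\quad\widehat{f^*}=(E+\hat f)^*,\quad(\widehat{f\cap g})_{ij}=\hat f_{ij}\sqcap\hat g_{ij},$$

and translate $0$, sum, product and converse by the matrix operations.

In $T$, a matrix denotes a relation on slots, and $E$ denotes $\sim$. So (2) follows by induction on $f$, using Lemma 4.3.

For (1), let $\Phi(x)_{ij}=\pi_ix\pi_j^\circ$. The matrices $K$, $K^\circ$ and the identity are below $\Phi(1)$, and $M_a\le\Phi(a)$. The laws of the $\pi_i$ give $\Phi(x)\Phi(y)\le\Phi(xy)$, hence $\Phi(x^*)^*=\Phi(x^*)$. They also show that $\Phi$ preserves sums, converse, top and intersection. Finally, $s\sqcap s'\le s$ and $s\sqcap s'\le s'$ hold in the model, being valid inequations between loop expressions. Thus $\hat f\le\Phi(f)$ by induction. ∎

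**Theorem 4.6.** For all expressions $e,f$ with tests, top, converse and intersection, not containing $\pi$ or $\rho$,

$$\mathsf{REL}\models e=f\iff\mathsf{KAT}_\pi\vdash e=f .$$

*Proof.* A derivable equation holds over every infinite set. A counterexample over any set gives one over infinitely many disjoint copies of it, because the inclusion of a copy and the projection are homomorphisms. This proves soundness.

Let $e\le f$ be valid. We may assume that it is atom-free, by Lemma 3.2, and that converses occur only on letters. Let $T$ be a graph of $\tilde e$, with both ends at $n$. By Lemma 4.4, $e$ relates $(n,1)$ to $(n,2)$ in $D(T)$. So does $f$, and Lemma 4.5 gives $T\models\hat f_{12}$.

By (G), $\tilde e\le\hat f_{12}$ is valid. It therefore holds in the model, where

$$e=\pi^\circ\langle e\rangle\rho\le\pi^\circ\tilde e\rho\le\pi^\circ\hat f_{12}\rho\le\pi^\circ\pi f\rho^\circ\rho\le f.\qquad∎$$

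### 4.3. Star-free laws cannot replace pairing

The following inequation is valid, since every edge of a closed walk can be undone by the rest of the walk:

$$x^*\cap x^{*\circ}\le(x\cap x^{*\circ})^*.\tag{$\star$}$$

**Proposition 4.7.** Kozen's axioms and all valid star-free universal sentences, in the signature without $\pi,\rho$, do not entail $(\star)$.

*Proof.* For $i,j,k\in\mathbb N\cup\{\pm\infty\}$, define a relation $[i,j,k]$ on $\mathbb Q\times\mathbb Z$. It relates $(q,m)$ to $(q',m')$ when $|m-m'|$ is at most $i$, $j$ or $k$, according as $q<q'$, $q=q'$ or $q>q'$. Let $-\infty$ absorb addition. With $s=\max(i+k',k+i')$, the product $[i,j,k]\,[i',j',k']$ is

$$[\max(i+i',i+j',j+i',s),\ \max(j+j',s),\ \max(k+k',k+j',j+k',s)].$$

Let $A$ consist of $\emptyset$ and those $[i,j,k]$ with $j\ge0$ in which $j=\infty$ whenever $i=\infty$ or $k=\infty$. Interpret one atom as $1$ and the others as $0$. Then $A$ is closed under all star-free operations, so it satisfies all valid star-free universal sentences.

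The reflexive transitive closure of $x\in A$ is a triple with entries in $\{-\infty,0,\infty\}$. If it belongs to $A$, let it be $x^*$. Otherwise the product formula shows that it is $W=[\infty,0,-\infty]$ or $W^\circ$. In these cases, let $x^*$ be the preorder $[\infty,\infty,-\infty]$ or its converse, respectively.

Only the induction rules for these exceptional cases need checking, and by symmetry we consider $W$. Suppose that $u\ne\emptyset$ and $ux\le u$. Then $W\subseteq uW\subseteq u$, which forces $u=[\infty,\infty,k]$ with $k=\pm\infty$. So $u$ is $x^*$ or $\top$, and $ux^*\le u$. The other rule is checked in the same way.

For $x=[1,0,-\infty]$, the left side of $(\star)$ is $[-\infty,\infty,-\infty]$, whereas the right side is $1$. ∎

## 5. Non-finite axiomatisability

We build algebras that violate a valid equation, although every small computation in them can be reproduced with relations. Let $\cap\in S$. We again interpret one atom as $1$ and the others as $0$.

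**Lemma 5.1.** Suppose that there are constants $c,m$ such that, for arbitrarily large $n$, there is an algebra $A$ of the star-free signature with $n$ injections $\varphi_j$ into members of $\mathsf{REL}$, satisfying:

- (a) each $\varphi_j$ preserves all operations of $A$ except possibly product;
- (b) for all $x,y$, we have $\varphi_j(xy)=\varphi_j(x)\varphi_j(y)$ for all but at most $c$ indices $j$;
- (c) $\varphi_j(x)^*=\varphi_j(1+x)^m$ for all $x$ and $j$;
- (d) some valid equation fails in $A$.

Then no finite set of valid universal sentences entails all valid equations.

*Proof.* Define $x^*=(1+x)^m$ in $A$, with any fixed bracketing. Under a given assignment, a universal sentence with $k$ operation symbols evaluates at most $km$ products. If $n>ckm$, some $\varphi_j$ preserves them all, and hence preserves the values of all its terms. By injectivity, the sentence holds in $A$ if it is valid. So $A$ satisfies any given finite set of valid universal sentences once $n$ is large. ∎

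### 5.1. Without converse

Put $t_0(x)=x$ and $t_{i+1}(x)=c\cap t_i(x)\,b$, where $b,c$ are letters. Consider

$$1\cap z\,t_N(a)\ \le\ z\,t_N\bigl(a\,(1\cap b^Nza)\bigr).\tag{$\mathrm I_N$}$$

This is valid. A witness for the left side contains a cycle labelled $zab^N$, so the target of its $a$-edge satisfies $1\cap b^Nza$.

**Proposition 5.2.** The hypotheses of Lemma 5.1 hold for $S=\{\top,\ell,\cap\}$, with $(\mathrm I_N)$ as the failing equation.

*Proof.* **Structures.** Take *marked* colours $g,1,\dots,N-1,\ast$ and *unmarked* colours $0,N,\ast'$. The colours $\ast,\ast'$ are *wild*. Two colours are *compatible* if they are equal, if they are consecutive integers, or if one is wild.

For $2\le j<N$, a *$j$-structure* consists of disjoint sets $L$ and $R$, with each point of $R$ marked or unmarked, together with:

- an equivalence $E$ on $R$, and a reflexive symmetric relation $B\subseteq E$;
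- a relation $Z\subseteq R\times L$ with $EZ=Z$;
- a colour $\chi(l,r)$ for each $(l,r)\in L\times R$, which is marked exactly when $r$ is.

We require that $rBr'$ makes $\chi(l,r)$ and $\chi(l,r')$ compatible, and that $rZl$ implies $\chi(l,r)\notin\{0,\dots,j-1\}$.

Finite $j$-structures amalgamate: take the union, close $E$ transitively, replace $Z$ by $EZ$, and give wild colours to new pairs. This changes neither side, since an $E$-path between the sides passes through their common part. By Fraïssé's theorem there is a countable $j$-structure $X_j$ in which every finite extension of a finite substructure to a $j$-structure is realised.

**The algebra.** Pairs of points fall into four blocks. The *kind* of a pair is its block together with the following information.

| block | information | base kind |
|---|---|---|
| $LL$ | equal or not | equal |
| $RR$ | both marks, and whether the pair is equal, in $B$, in $E$ | equal and marked |
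| $RL$ | the mark, and whether the pair is in $Z$ | marked and in $Z$ |
| $LR$ | the colour | $g$ |

In particular, the kind of $(l,r)$ does not reveal whether $rZl$. Let $A$ consist of the sets of kinds such that:

- each nonempty block contains its base kind;
- the $RR$ and $RL$ blocks are closed under marking an unmarked point of a pair;
- the colours among $1,\dots,N$ form an initial segment.

Let $\varphi_j(x)$ be the set of pairs of $X_j$ whose kind is in $x$. All kinds occur, so $\varphi_j$ is injective and satisfies (a).

**Products.** We define products blockwise, and check (b) for nonempty blocks $x,y$. By the choice of $X_j$, a pair lies in $\varphi_j(x)\varphi_j(y)$ exactly when a suitable midpoint exists in some $j$-structure extending that pair.

- A nonempty $LL$ block is the identity or $L\times L$. Multiplying by the latter retains only which marks occur in the other factor.
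- The product $LR\cdot RL$ is $L\times L$, using the base kinds.
- For $RR\cdot RR$ and $RR\cdot RL$, any new colour can be taken wild. So the result is a set of kinds independent of $j$. It is closed under marking: mark the point in the witness, using the base kind if it coincides with the midpoint.
- For $RL\cdot LR$, consider a midpoint $l$ for $(r,r')$. If $r\ne r'$, we may take $\chi(l,r)$ wild. If $r'$ is marked, we may take $\chi(l,r')=g$. Then no colour among $1,\dots,N-1$ is used, so the result is independent of $j$. The same choices give closure under marking.

In these cases the result contains the base kind and belongs to $A$. We take it as $xy$.

For $LR\cdot RR$, let $xy$ contain a colour $\omega$ if there are $\omega'\in x$ and $\kappa\in y$ such that the source and target marks of $\kappa$ are those of $\omega'$ and $\omega$, the two colours are equal if $\kappa$ is an equality kind, and they are compatible if $\kappa\subseteq B$.

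This set belongs to $A$. It contains the marked colours of $x$, by the base kind. Suppose that it contains $\omega\in\{2,\dots,N\}$ through $\omega'$ and $\kappa$. If $\omega'\in\{\omega-1,\omega,\omega+1\}$, then $\omega-1\in x$. Otherwise $\omega'$ is wild or $\kappa\not\subseteq B$, and marking the target of $\kappa$ yields $\omega-1$.

Clearly $\varphi_j(x)\varphi_j(y)\subseteq\varphi_j(xy)$. Conversely, let $(l,r)$ have colour $\omega$, with $\omega',\kappa$ as above. They provide a midpoint, unless $rZl$, $\kappa\subseteq E$ and $\omega'\in\{0,\dots,j-1\}$. In that situation $\omega\notin\{0,\dots,j-1\}$, and there are two cases.

- If $\omega$ is wild or $\kappa\not\subseteq B$, use a marked midpoint of colour $g$ instead.
- Otherwise $\omega'=j-1$ and $\omega=j$. If $j\in x$, use $r$ itself as midpoint.

Failure thus requires $j-1\in x$ and $j\notin x$, which happens for at most one $j$. This proves (b).

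**Stars.** There are 14 kinds in $RR$, so the powers of a reflexive $RR$ block stabilise by exponent 14. On a shortest $\varphi_j(x)$-path, the first and last visits to $L$ are at most two steps apart, by the first two product cases. Such a path has length at most $14+1+2+1+14=32$, which proves (c).

**Failure.** Let $b$ and $z$ be the sets of kinds in $B$ and $Z$. Let $a=\{g,0\}$ and $c=\{g,0,\dots,N\}$. Then $t_i(a)=\{g,0,\dots,i\}$. Since colour $N$ is allowed together with $Z$, the left side of $(\mathrm I_N)$ contains the unmarked equality kind.

On the other hand, $b^Nz=z$, and colour $0$ is forbidden together with $Z$. So $1\cap b^Nza$ contains only the marked equality kind, and multiplying $a$ by it gives $\{g\}$. As $t_N(\{g\})=\{g\}$, the right side is $z\{g\}$, whose kinds all have marked targets. ∎

### 5.2. With converse

Here we adapt the rainbow construction of Hodkinson and Mikulás [HM00].

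**Proposition 5.3.** The hypotheses of Lemma 5.1 hold for the full signature, with a failing equation that does not contain $\top$.

*Proof.* Let $n\ge3$ be odd. Take as colours the identity $1$, greens $g_i$ for $i\in\mathbb Z_n$, yellow $\mathsf y$, black $\mathsf k$, reds $r_0,r_1$ indexed by $\mathbb Z_2$, and whites $w_I$ for $I\subseteq\mathbb Z_n$ with $|I|\le2$. The following unordered triples are *forbidden*:

- $(1,\kappa,\kappa')$ with $\kappa\ne\kappa'$;
- three greens, or two greens and a white;
- $(\mathsf y,\mathsf y,\mathsf y)$ and $(\mathsf y,\mathsf y,\mathsf k)$;
- $(g_i,\mathsf y,w_I)$ with $i\notin I$;
- three reds whose indices have odd sum;
- $(g_i,g_{i+1},r_0)$.

Let $A$ be the powerset of the colours, with trivial converse. The product $xy$ consists of the colours that form an allowed triple with a member of $x$ and a member of $y$. For $j\in\mathbb Z_n$, define $A_j$ in the same way, but allow $(g_j,g_{j+1},r_0)$.

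If a product $xy$ differs in $A$ and $A_j$, then one factor contains $g_j$ or $g_{j+1}$, and all its greens are neighbours of a single green. That factor has at most two greens. So each product differs for at most eight indices $j$.

**Representing $A_j$.** Choose $\chi:\mathbb Z_n\to\mathbb Z_2$ with $\chi(i)\ne\chi(i+1)$ for $i\ne j$. Starting from one vertex, we build a complete undirected coloured graph with no triangle forbidden in $A_j$. The colour $1$ is reserved for pairs $uu$.

An *apex of index $i$* over an ordered pair $(u,v)$ is a vertex $x$ with $ux=g_i$ and $xv=\mathsf y$. We maintain that each ordered pair satisfies one of the following:

- (i) any two distinct apexes, of indices $i$ and $i'$, are joined by $r_{\chi(i)+\chi(i')}$;
- (ii) $uv=w_I$, and every $i\in I$ is the index of an apex.

Suppose that an allowed triple $(uv,\kappa,\kappa')$ has no midpoint yet, so that $\kappa,\kappa'\ne1$. Add a vertex $z$ with $uz=\kappa$ and $zv=\kappa'$. For each other vertex $x$, examine the paths $xuz$ and $xvz$.

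- If neither is green–green, set $xz=w_I$. Here $I$ collects the green indices on those paths that have one green and one yellow edge.
- If one is green–green and neither is yellow–yellow, set $xz=\mathsf k$.
- Otherwise, one is coloured $g_i,g_{i'}$ and the other $\mathsf y,\mathsf y$. Set $xz=r_{\chi(i)+\chi(i')}$.

The triangles $xuz$ and $xvz$ are allowed by construction. Any remaining triangle $xx'z$ has two edges that are white, black or red, so it can be forbidden only if it is entirely red. Then $x,x',z$ are apexes over one of $(u,v)$ and $(v,u)$. That pair did not satisfy (ii), since the midpoint was missing. So it satisfied (i), and the three red indices have even sum.

The invariant is preserved. Green and yellow edges at $z$ lead only to $u$ and $v$. Hence the only old pairs that can gain an apex are $(u,v)$ and $(v,u)$, and the third rule preserves (i) for them. A new pair has its apexes among $u,v$. If it has two, the first rule ensures (ii). Otherwise (i) is vacuous.

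Supplying all missing midpoints in a fair order gives an embedding $\varphi_j$ of $A_j$ into relations. This proves (a) and (b). For each colour $\kappa\ne1$ we have $r_0\in\kappa\kappa$. Moreover $\mathsf k\in r_0r_0$ and $\mathsf{kk}=\top$. So (c) holds with $m=8$.

**Failure.** Put $u_{i,i'}=a_i^\circ a_{i'}\cap bb^\circ$, $v_1=u_{0,1}$ and $v_{i+1}=v_iu_{i,i+1}\cap u_{0,i+1}$. The inequation

$$\bigcap_{i<n}a_ib\le a_0v_{n-1}b$$

is valid: given midpoints $z_i$ for the left side, $v_i$ relates $z_0$ to $z_i$.

In $A$, take $a_i=\{g_i\}$ and $b=\{\mathsf y\}$. The left side contains $\mathsf k$. For $i\ne i'$, the set $u_{i,i'}$ contains only reds, and only $r_1$ if the indices are neighbours. By induction, $v_i\subseteq\{r_{i\bmod2}\}$. Hence $v_{n-1}\subseteq\{r_0\}\cap u_{0,n-1}=\emptyset$, and the right side is empty. ∎

### 5.3. The classification

Taking reducts of the two constructions and applying Lemma 5.1 gives the following.

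**Theorem 5.4.** If $\cap\in S\subseteq\{\top,{}^\circ,\ell,\cap\}$, then no finite set of valid universal sentences in that signature entails all its valid equations. This holds with or without tests.

**Corollary 5.5.** For $S\subseteq\{\top,{}^\circ,\ell,\cap\}$, the valid equations follow from finitely many valid quasi-equations in the same signature if and only if $\cap\notin S$.

*Proof.* Theorems 3.8 and 5.4 cover the sets containing $\ell$ or $\cap$. The cases $\emptyset$ and $\{\top\}$ are [KS96] and [PW24].

Without atoms, $\mathsf{KA}$, (C1) and $x\le xx^\circ x$ are complete for $\{{}^\circ\}$ [EB95]. With atoms, add the atom axioms and $\alpha^\circ=\alpha$. Evaluate a valid $e\le f$ in atom-indexed matrices, sending $a$ to a matrix of fresh letters $a_{\alpha\beta}$, and $\alpha$ to the corresponding diagonal matrix unit. Each $e_{\alpha\beta}\le f_{\alpha\beta}$ is atom-free and valid, because a matrix of relations is a relation on a product set. So it is derivable. After substituting $\alpha a\beta$ for $a_{\alpha\beta}$ and pushing converses to the letters, $e=\sum_{\alpha,\beta}\alpha\,e_{\alpha\beta}$ is a $\mathsf{KAT}$ identity over steps, and likewise for $f$.

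For $\{{}^\circ,\top\}$, also add $x\le\top$. Replace $\top$ by a fresh letter $b$ in $e$, and by the star of the sum of all steps in $f$. The result is valid, as one sees by restricting a model to a connected component. Derive it, and substitute $\top$ for $b$. ∎

## 6. Conclusion

Relational completeness for Kleene algebra with tests and top extends to converse and loop with finitely many further equations. Among the operations considered, intersection is the only obstacle to a finite axiomatisation, and pairing removes it.

**Related work.** The decomposition of an expression along a finite monoid follows [PW24]. Our axioms (T) and (C2) strengthen the laws $x\le x\top x$ of [PW24] and $x\le xx^\circ x$ of [EB95]. Types are the usual crossing relations of two-way automata.

Tree encodings and product automata were used to decide dynamic logic with intersection in [GLL09]. Section 4 shows that such an encoding can be justified algebraically. Adjoining projections goes back to Tarski [TG87], and (P2) is the characteristic law of fork algebras.

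Without star, non-finite axiomatisability with converse and intersection is due to Haiman, and to Hodkinson and Mikulás (see [HM00]). Proposition 5.3 uses the colours and the amalgamation strategy of the latter; the uniform bound on stars is what extends the conclusion to arbitrary quasi-equations about iteration. Without converse, Doumane and Pous [DP20] excluded finite *equational* bases for composition and intersection with identity or top. Proposition 5.2 excludes quasi-equational ones in the presence of identity, union and star.

**Future work.** We do not know whether finitely many quasi-equations about star, added to all valid star-free laws, are complete without pairing. Proposition 4.7 shows only that Kozen's axioms are not enough. The signature with domain but without loop is also not covered here.

## References

- [DP18] A. Doumane, D. Pous. Completeness for identity-free Kleene lattices. CONCUR 2018.
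- [DP20] A. Doumane, D. Pous. Non axiomatisability of positive relation algebras with constants, via graph homomorphisms. CONCUR 2020.
- [EB95] Z. Ésik, L. Bernátsky. Equational properties of Kleene algebras of relations with conversion. *Theoret. Comput. Sci.* 137, 1995.
- [FS90] P. Freyd, A. Scedrov. *Categories, Allegories*. North-Holland, 1990.
- [GLL09] S. Göller, M. Lohrey, C. Lutz. PDL with intersection and converse: satisfiability and infinite-state model checking. *J. Symb. Log.* 74, 2009.
- [HM00] I. Hodkinson, Sz. Mikulás. Axiomatizability of reducts of algebras of relations. *Algebra Universalis* 43, 2000.
- [Koz94] D. Kozen. A completeness theorem for Kleene algebras and the algebra of regular events. *Inform. and Comput.* 110, 1994.
- [KS96] D. Kozen, F. Smith. Kleene algebra with tests: completeness and decidability. CSL 1996.
- [Nak25] Y. Nakamura. Derivatives on graphs for the positive calculus of relations with transitive closure. *LMCS* 21(4), 2025.
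- [Nak26] Y. Nakamura. The equational theory of relational Kleene algebra with graph loop is PSPACE-complete. FSCD 2026; arXiv:2512.22930.
- [Pou18] D. Pous. On the positive calculus of relations with transitive closure. STACS 2018.
- [PW24] D. Pous, J. Wagemaker. Completeness theorems for Kleene algebra with tests and top. *LMCS* 20(3), 2024.
- [Sim90] I. Simon. Factorization forests of finite height. *Theoret. Comput. Sci.* 72, 1990.
- [TG87] A. Tarski, S. Givant. *A Formalization of Set Theory without Variables*. AMS, 1987.
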